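\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Or}{\mathsf{Or}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\ser}[1]{\langle #1\rangle}

\begin{document}
\title{Perfect forms and hairy graph cohomology in three and four loops}
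\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the commutative graph complex with coefficients in any representation of $\Out(F_r)$ is computed by the triconnected graphs and one additional term. When the representation factors through $\GL(r,\Z)/\pm1$, we identify its homology with that of a subquotient of Voronoi's complex of perfect forms. This allows us to compute the hairy graph cohomology in even codimension, for all degrees and all numbers of hairs, in loop order three, and in loop order four when the ambient dimension is odd. For even ambient dimension we compute the four-loop cohomology up to one undetermined series.
\end{abstract}

\maketitle

\section{Introduction}

The hairy graph complexes $\HGC_{m,n}$ are spanned by connected graphs with external legs, with a differential that splits vertices. For $n-m\geq3$ their cohomology gives the rational homotopy groups of the space of long embeddings $\R^m\to\R^n$ modulo immersions \cite{AT,FTW}. For $m$ and $n$ odd, the top degree consists of the connected Jacobi diagrams that enumerate Vassiliev invariants. The complexes split into finite dimensional pieces $\HGC^{r,h}_{m,n}$ with $r$ loops and $h$ hairs. Closed formulas covering all degrees and all $h$ are known for $r\leq1$ \cite{AT} and for $r=2$ \cite{CCTW}. For larger $r$ there are computer tables for small $h$ \cite{KWZ,BW,BCGY}, and some results on extreme degrees that we recall below.

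Turchin and Willwacher \cite{TW} attached a chain complex $\G^r_V$ of graphs without hairs, graded by the number of edges, to every representation $V$ of $\Out(F_r)$. Let $H_1=\Q^r$ be the standard representation of $\GL(r,\Z)$, let $\Det=\wedge^rH_1$, and put
\[
 V_h=\Det^{\otimes n}\otimes S^hH_1 .
\]
For $n-m$ even, $r\geq2$ and $h\geq1$, their Theorem 1 states that
\begin{equation}\label{eq:TW}
 H^{d-j}(\HGC^{r,h}_{m,n})\cong H_{3r-3-j}(\G^r_{V_h})^*\oplus H_{3r-2-j}(\G^r_{V_{h-1}})^*,
\end{equation}
where $d=(3-n)(r-1)+(m-n+2)h-m$ is the degree of the unitrivalent graphs. They proposed to study the complexes $\G^r_V$ for representations of $\GL(r,\Z)$ in their own right.

This paper first reduces these complexes, in every loop order, and relates them to the cohomology of $\GL(r,\Z)$. It then uses the reduction to compute the next two loop orders.

The graphs that are not triconnected span a subcomplex. Let $\T^r_V$ be the quotient of $\G^r_V$ by it. Let $\mathcal T_r$ be the simplicial complex of trees with $r+1$ numbered leaves, which is a wedge of $(r-1)!$ spheres of dimension $r-3$ \cite{RW}. The \emph{banana} is the graph with two vertices joined by $r+1$ edges. Its symmetry group $S_{r+1}\times S_2$ acts on $V$, and we set
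\[
 \Lambda^r_V=\bigl(\tilde H_{r-3}(\mathcal T_r)\otimes\sgn\otimes V\bigr)_{S_{r+1}\times S_2},
\]
where $S_2$ acts on the last factor only.

\begin{thm}\label{thm:tri}
Let $r\geq3$ and let $V$ be a representation of $\Out(F_r)$. The homology of the kernel of $\G^r_V\to\T^r_V$ is $\Lambda^r_V$, concentrated in degree $2r-1$.
\end{thm}

We call a representation of $\GL(r,\Z)$ \emph{even} or \emph{odd} if $-1$ acts on it by $+1$ or $-1$, respectively. Thus $V_h$ is even exactly when $h+nr$ is even. For odd $V$ one has $\Lambda^r_V=0$. For even $V$ we compare with Voronoi's complex $\PP^r_V$, which computes the cohomology of $\GL(r,\Z)$. Let $\CC^r_V\subset\PP^r_V$ be spanned by the cones that come from graphs, and $\DD^r_V\subset\CC^r_V$ by the decomposable ones among them; see section \ref{sec:cones}.

\begin{thm}\label{thm:vor}
Let $r\geq3$ and let $V$ be an even representation of $\GL(r,\Z)$. Sending a graph to its cone defines a quasi-isomorphism $\G^r_V\to\CC^r_V/\DD^r_V$.
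\end{thm}

To state the computations we write
\[
 b^r_k=\sum_{h\geq0}\dim H_k(\G^r_{V_h})\,x^h,\qquad
 \ser{a_1,\dots,a_s}=\prod_{i=1}^s\frac1{1-x^{a_i}} .
\]
By \eqref{eq:TW}, the coefficient of $x^h$ in $b^r_{3r-3-j}+x\,b^r_{3r-2-j}$ is the dimension of $H^{d-j}(\HGC^{r,h}_{m,n})$.

\begin{thm}\label{thm:three}
One has $b^3_k=0$ for $k\neq5,6$. Furthermore:
\begin{itemize}
\item if $n$ is odd, then $b^3_6=\ser{2,4,6}$ and $b^3_5=(x^5+x^7-x^9)\ser{2,4,6}$;
\item if $n$ is even, then $b^3_6=1+x^9\ser{2,4,6}$ and $b^3_5=(x^8+x^{10}-x^{12})\ser{2,4,6}$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:four}
One has $b^4_k=0$ for $k\neq7,8,9$. Furthermore:
\begin{itemize}
\item if $n$ is odd, then
\begin{align*}
 b^4_9&=(1+x^8)\ser{2,4,6,10}+\ser{2,6,8,12}-1,\\
 b^4_8&=(x^3+x^5+x^7-x^9)\ser{2,2,6,6},\\
 b^4_7&=(x^2+x^6)\ser{2,4,6,6}-\ser{2,6,8,12}+1;
\end{align*}
\item if $n$ is even, then there is a power series $\varepsilon$, containing only odd powers of $x$, such that
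\begin{align*}
 b^4_9&=(x^{10}+x^{18})\ser{2,4,6,10}+x^{24}\ser{2,6,8,12}+\varepsilon,\\
 b^4_8&=(x^5+x^7+x^9-x^3)\ser{2,2,6,6}+\varepsilon,\\
 b^4_7&=(x^8+x^{12})\ser{2,4,6,6}-x^{24}\ser{2,6,8,12}.
\end{align*}
\end{itemize}
\end{thm}

The numbers $2,6,8,12$ are the degrees of the Weyl group $W(F_4)$, which enters as the symmetry group of the perfect form $D_4$. For $m$ and $n$ odd, which includes long knots in odd dimensions, the hairy graph cohomology is now known in closed form through four loops.

We do not determine $\varepsilon$. We also do not settle the conjecture of \cite{TW} that their spectral sequence in odd codimension degenerates. Theorem \ref{thm:tri} does apply in odd codimension; see Remark \ref{rem:odd}.

For trivial and sign coefficients, the reduction to triconnected graphs is due to Willwacher \cite{Wtri}, and the idea of using Tutte's decomposition comes from there. The term $\Lambda^r_V$ vanishes in that setting. Bibby, Chan, Gadish and Yun \cite{BCGY} pruned the twisted complex for $r=3$ and computed with it numerically. With untwisted coefficients, graph complexes have been compared with Voronoi's complex in \cite{BCGP,PW}. The use of Voronoi's complex in ranks $3$ and $4$ with polynomial coefficients follows Goncharov's work on double shuffle relations \cite{Gon}. For odd $n$ the series $b^3_6$ was known by work of Nakatsuru and of Moskovich and Ohtsuki \cite{MO}. The absence of odd powers of $x$ in $b^4_9$, for odd $n$, is a recent theorem of Kuperberg \cite{Kup}, which we use and do not reprove.

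\subsection*{Structure of the paper}
Section \ref{sec:recoll} collects what we need about graphs and perfect forms. Theorems \ref{thm:tri} and \ref{thm:vor} are proved in sections \ref{sec:tri} and \ref{sec:vor}. The loop orders three and four are treated in sections \ref{sec:three} and \ref{sec:four}. Section \ref{sec:appl} contains an application and a comparison with computer data.

\section{Notation}
The ground field is $\Q$, and all representations are finite dimensional. A subscript group denotes coinvariants. For finite groups these have the same dimension as the invariants. Graphs are finite and connected, and may have multiple edges. Unless stated otherwise, their vertices are at least trivalent. We write $E\Gamma$ for the set of edges, and $\Or(\Gamma)$ for the determinant line of $\Q^{E\Gamma}$, placed in degree $|E\Gamma|$. We write $\Gamma/e$ and $\Gamma-e$ for the contraction and the deletion of an edge. Two partitions of a set into two parts \emph{cross} if all four intersections of their parts are non-empty.

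\section{Recollection: graphs and perfect forms}\label{sec:recoll}

\subsection{Decorated graph complexes}
A graph is \emph{biconnected} if it has no tadpoles and its edges cannot be divided into two non-empty sets with only one vertex in common. The remaining graphs span an acyclic subcomplex of the complex of \cite{TW}, for every local system; see \cite[section 7]{TW} and \cite{BCGY}, following \cite{CGV}. We therefore take
\[
 \G^r_V=\bigoplus_\Gamma\bigl(\Or(\Gamma)\otimes V\bigr)_{\Aut(\Gamma)},
\]
summed over the isomorphism classes of biconnected graphs of loop order $r$. Here $\Aut(\Gamma)$ acts on $V$ through a marking $\pi_1(\Gamma)\cong F_r$. The differential contracts edges and transports markings. Terms that are not biconnected are set to zero.

\subsection{Separations}\label{sec:sep}
A \emph{separation} of a biconnected graph is a partition $E\Gamma=A\sqcup B$ with $|A|,|B|\geq2$ such that $A$ and $B$ have exactly two vertices in common. For $r\geq3$, a biconnected graph is \emph{triconnected} if it has no separation. We use the following classical facts; see \cite{CE,Ox}.
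\begin{enumerate}
\item[(S1)] If $e$ is an edge of a biconnected graph $\Gamma$, possibly with bivalent vertices, then $\Gamma-e$ or $\Gamma/e$ is biconnected.
\item[(S2)] A biconnected graph that is neither triconnected nor a banana has a separation that crosses no other separation. Any edge of Tutte's decomposition tree gives one. These separations depend only on the cycle matroid.
\item[(S3)] A triconnected graph is determined by its cycle matroid (Whitney).
\end{enumerate}
A triconnected graph is simple and has at most $2r-2$ vertices. So the only one with $r=3$ is $K_4$. Those with $r=4$ are the wheel $W_4$, with $8$ edges, and the triangular prism $\Pi$ and $K_{3,3}$, with $9$ edges.

\subsection{Perfect cones}\label{sec:cones}
Voronoi's perfect cone decomposition is a $\GL(r,\Z)$-invariant polyhedral fan in the space of quadratic forms on $\R^r$. Its rays are spanned by the squares of primitive integral linear forms. The cones that contain a positive definite form span a chain complex
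\[
 \PP^r_V=\bigoplus_\sigma\bigl(\Or(\sigma)\otimes V\bigr)_{\mathrm{Stab}(\sigma)},
\]
graded by dimension, where $\sigma$ runs over the orbits. The group acts on the orientation of the space of quadratic forms by $\Det^{\otimes(r+1)}$. Poincar\'e duality therefore gives
\begin{equation}\label{eq:PD}
 H_k(\PP^r_V)\cong H^{r(r+1)/2-k}\bigl(\GL(r,\Z);V\otimes\Det^{\otimes(r+1)}\bigr),
\end{equation}
see \cite{EGS}.

Let $\Gamma$ be a bridgeless graph with an identification $H_1(\Gamma;\Z)=\Z^r$. The flow through an edge $e$ is a primitive linear form $\ell_e$, defined up to sign. One has $\ell_e=\pm\ell_f$ for $e\neq f$ exactly when $\{e,f\}$ is an edge cut. The distinct squares $\ell_e^2$ are linearly independent and span a perfect cone $\sigma(\Gamma)$ \cite{MV}. Such cones are called \emph{cographic}. They span the subcomplex $\CC^r_V$.

A cone is \emph{decomposable} if its linear forms can be divided into two non-empty sets with independent spans. For $\sigma(\Gamma)$ this happens exactly when $\Gamma$ is not biconnected. The decomposable cographic cones span the subcomplex $\DD^r_V$.

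In low rank the decomposition is as follows \cite{LS,MV,BBC}.
\begin{enumerate}
\item[(V1)] For $r=3$ all cones are cographic. The cones of dimension $6$ form the orbit of $\sigma(K_4)$.
\item[(V2)] For $r=4$ all cones are cographic, except for the two orbits of dimension $10$. The first is the cone $A_4$, with stabilizer $S_5\times\{\pm1\}$. It is simplicial, and its rays correspond to the edges of $K_5$. Omitting one edge gives $\sigma(\Pi)$, and omitting two disjoint edges gives $\sigma(W_4)$. The second is the cone $D_4$, with stabilizer $W(F_4)$.
\end{enumerate}
We also need a case of the vanishing theorem of Li and Sun \cite{LiSun}.
\begin{enumerate}
\item[(V3)] If $V$ is a non-trivial irreducible algebraic representation of $\SL_4$, then $H^i(\SL(4,\Z);V)=0$ for $i\leq2$.
\end{enumerate}

\section{Proof of Theorem \ref{thm:tri}}\label{sec:tri}

Each side of a separation contains a cycle, since otherwise it would contain a vertex of valence at most two. Hence a separation survives every edge contraction that keeps the graph biconnected. So the graphs that are not triconnected do span a subcomplex. We denote it by $\N^r_V$.

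\subsection{Thin edges}
Call an edge $e$ of a biconnected graph $\Gamma$ \emph{thin} if $\Gamma-e$ is not biconnected. The other edges can then be divided into two non-empty sets with a single common vertex, and $e$ joins the two sides away from that vertex. Again each side contains a cycle, and so has at least two edges.

\begin{lemma}\label{lem:thin}
Let $e\neq f$ be edges of a biconnected graph $\Gamma$.
\begin{enumerate}
\item If $f$ is thin and $\Gamma/e$ is biconnected, then $f$ is thin in $\Gamma/e$.
\item If $e$ is thin, then $\Gamma/e$ is biconnected. If in addition $f$ is not thin, then $f$ is not thin in $\Gamma/e$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the two sides of $\Gamma-f$ remain non-empty after contracting $e$. The first claim of (2) is (S1). For the second, $\Gamma-f$ is biconnected. The two sides of $\Gamma-e$ remain non-empty after deleting $f$, so $\Gamma-f-e$ is not biconnected. By (S1), $(\Gamma-f)/e$ is biconnected.
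\end{proof}

We filter $\N^r_V$ by the number of edges that are not thin. By Lemma \ref{lem:thin}, contracting a thin edge preserves this number, and contracting any other edge lowers it. Contracting all thin edges of $\Gamma$ gives a biconnected graph $\Gamma_0$ without thin edges, which we call the \emph{base} of $\Gamma$.

A \emph{split} of $\Gamma_0$ is a vertex together with a partition of its half-edges into two parts of size at least two. Two splits are \emph{compatible} if they are at different vertices or do not cross. A set $S$ of pairwise compatible splits determines a biconnected graph $\Gamma_S$ with one new edge for each element of $S$, and every graph that contracts onto $\Gamma_0$ arises in this way. By Lemma \ref{lem:thin}(1), the old edges are not thin in $\Gamma_S$.

Let $K(\Gamma_0)$ be the collection of those $S$ for which all new edges are thin. It is a simplicial complex, again by Lemma \ref{lem:thin}. Writing $\tilde C$ for the augmented chains, graded by the number of vertices of a simplex, we obtain
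\begin{equation}\label{eq:gr}
 \operatorname{gr}\N^r_V=\bigoplus_{\Gamma_0}\bigl(\tilde C(K(\Gamma_0))\otimes\Or(\Gamma_0)\otimes V\bigr)_{\Aut(\Gamma_0)}.
\end{equation}
The sum is over the biconnected graphs without thin edges that are not triconnected.

\subsection{The complexes $K(\Gamma_0)$}
A separation $\{A,B\}$ of $\Gamma_0$ induces a partition of the half-edges at each of its two common vertices. Both partitions are splits. Indeed, if $f$ were the only edge of $A$ at one of the two vertices, then $A-f$ and $B$ would share only the other vertex, and $f$ would be thin.

\begin{lemma}\label{lem:crit}
Let $S$ be a set of pairwise compatible splits, and let $t\in S$. The edge $t$ is thin in $\Gamma_S$ if and only if there is a separation of $\Gamma_0$ that induces $t$ at one of its two common vertices, and at the other induces a split compatible with all elements of $S$.
\end{lemma}
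\begin{proof}
Suppose that $t$ is thin, and let $y$ be the common vertex of the two sides of $\Gamma_S-t$. Each side contains a cycle, and hence at least two old edges. Contracting the new edges therefore gives a separation of $\Gamma_0$. Its common vertices are the images of $t$ and $y$, which are distinct because $\Gamma_0$ is biconnected. It induces $t$ at the first. At the second, the vertex is expanded in $\Gamma_S$ to a tree containing $y$, and each branch of this tree at $y$ belongs to one side. So the induced split is compatible with $S$.

Conversely, suppose that such a separation is given. Its second common vertex expands to a tree in $\Gamma_S$. By compatibility, this tree has a vertex $y$ at which each branch carries half-edges from only one side. Then $y$ is a cut vertex of $\Gamma_S-t$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\{A,B\}$ be a separation of $\Gamma_0$ that crosses no other, and let $s$ be one of the two splits it induces. Then $S\cup\{s\}\in K(\Gamma_0)$ for every $S\in K(\Gamma_0)$. In particular $K(\Gamma_0)$ is a cone.
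\end{lemma}
\begin{proof}
Separations that do not cross induce compatible splits. By Lemma \ref{lem:crit}, every $t\in S$ is induced by some separation. So both splits induced by $\{A,B\}$ are compatible with $S$. It follows that $S\cup\{s\}$ is a compatible set, and that $s$ satisfies the criterion of Lemma \ref{lem:crit} for it. For $t\in S$, the separation that verifies the criterion for $S$ does not cross $\{A,B\}$. Hence it also verifies the criterion for $S\cup\{s\}$.
\end{proof}

By (S2) and Lemma \ref{lem:cone}, all summands of \eqref{eq:gr} are acyclic except that of the banana.

For the banana, a split is a partition of the $r+1$ edges into two parts of size at least two, together with one of the two vertices. By Lemma \ref{lem:crit}, a set of splits is a simplex exactly when the underlying partitions are pairwise non-crossing. The sets of pairwise non-crossing partitions are the simplices of $\mathcal T_r$. So forgetting the vertex is a simplicial map
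\begin{equation}\label{eq:banana}
 K(\Gamma_0)\to\mathcal T_r
\end{equation}
under which the preimage of every simplex is a simplex. It is therefore a homotopy equivalence. It is equivariant for $S_{r+1}\times S_2$, with $S_2$ acting trivially on the target.

The reduced homology of $\mathcal T_r$ is carried by simplices with $r-2$ vertices. Hence the homology of \eqref{eq:gr} is $\Lambda^r_V$, in degree $(r+1)+(r-2)=2r-1$. Since it lies in a single degree, the spectral sequence of the filtration collapses. \hfill\qed

\medskip
The generator of $S_2$ acts on the first homology of the banana by $-1$. This shows that $\Lambda^r_V=0$ for odd $V$.

\section{Proof of Theorem \ref{thm:vor}}\label{sec:vor}

Define $\pi\colon\G^r_V\to\CC^r_V/\DD^r_V$ by sending $\Gamma$ to $\sigma(\Gamma)$ if the forms $\pm\ell_e$ are distinct, and to zero otherwise. The cone is oriented by the ordering of the edges. Contracting $e$ deletes the form $\ell_e$. If $\ell_e=\pm\ell_f$, then in $\pi(d\Gamma)$ the contractions of $e$ and $f$ cancel, and all other terms vanish. Thus $\pi$ is a chain map.

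Let $\N'\subset\CC^r_V/\DD^r_V$ be spanned by the cones of the graphs that are not triconnected. We show that $\pi$ is an isomorphism on the quotients by $\N^r_V$ and $\N'$, and a quasi-isomorphism on these subcomplexes.

\subsection{The quotients}
The forms $\ell_e$ represent the dual of the cycle matroid. By (S3), two triconnected graphs with equivalent cones are isomorphic, and every element of $\mathrm{Stab}(\sigma(\Gamma))$ permutes the rays in the same way as some automorphism of $\Gamma$. A linear map that fixes every $\ell_e$ up to sign is $\pm1$, because the cone is indecomposable. An automorphism of a triconnected graph that fixes every edge is trivial. Hence
\begin{equation}\label{eq:stab}
 \mathrm{Stab}(\sigma(\Gamma))=\Aut(\Gamma)\times\{\pm1\}.
\end{equation}
The element $-1$ acts trivially on $\Or(\Gamma)$ and, by assumption, on $V$. So $\pi$ is an isomorphism on the quotients.

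\subsection{The subcomplexes}
Whether an edge is thin depends only on the matroid. So $\N'$ has a filtration as in section \ref{sec:tri}, and $\pi$ respects it. The associated graded has the form \eqref{eq:gr}, with a sum over the cones $\sigma_0$ of bases. The role of $K(\Gamma_0)$ is played by the simplicial complex $K'(\sigma_0)$ of those sets of additional rays that occur in a cone with base $\sigma_0$.

The simplices of $K'(\sigma_0)$ are exactly the sets $\{\ell_t^2:t\in S\}$, where $\sigma(\Gamma_0)=\sigma_0$ and $S\in K(\Gamma_0)$. To see that each such set occurs, note that an edge belonging to a two-element cut is thin. So a coincidence of forms in $\Gamma_S$ involves only new edges, and can be removed by contracting some of them.

Suppose that $\sigma_0$ is not the cone of a banana. By (S2), we can choose a partition $\{A,B\}$ of its rays which, in every graph $\Gamma_0$ with this cone, is a separation that crosses no other. Let $s$ be a split it induces. The form $\ell_s$ measures the net flow from $A$ to $B$ at a common vertex. It is a primitive vector on the line in which the spans of $\{\ell_e\}_{e\in A}$ and $\{\ell_e\}_{e\in B}$ meet. So the ray $\ell_s^2$ does not depend on $\Gamma_0$. By Lemma \ref{lem:cone} it is a cone point of $K'(\sigma_0)$.

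Suppose that $\sigma_0$ is the cone of a banana. No other graph without two-element cuts has this matroid. The form of a split is the sum of the flows through the edges in one part, so it determines the partition and forgets the vertex. Thus $K'(\sigma_0)=\mathcal T_r$, and $\pi$ induces the map \eqref{eq:banana}. The stabilizer of $\sigma_0$ is $S_{r+1}\times\{\pm1\}$, which is the symmetry group of the banana.

So $\pi\colon\N^r_V\to\N'$ is a quasi-isomorphism on the associated graded complexes, and hence a quasi-isomorphism. The five lemma completes the proof. \hfill\qed

\section{Hairy graph homology in the loop order $r=3$}\label{sec:three}

The group $\Aut(K_4)=S_4$ permutes the edges by even permutations. It acts on $H_1$ as the rotation group of the cube, and so acts trivially on $\Det$. By Theorem \ref{thm:tri}, the homology of $\G^3_V$ is that of a complex
\begin{equation}\label{eq:r3}
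 0\to V_{\Aut(K_4)}\to\Lambda^3_V\to0
\end{equation}
in degrees $6$ and $5$.

\begin{prop}\label{prop:three}
Let $V$ be a representation of $\GL(3,\Z)$. If $V$ is odd, then $H_6(\G^3_V)=V_{\Aut(K_4)}$ and $H_5(\G^3_V)=0$. If $V$ is even, then $H_6(\G^3_V)\cong V^{\GL(3,\Z)}$ and
\[
 \dim H_5(\G^3_V)=\dim\Lambda^3_V-\dim V_{\Aut(K_4)}+\dim V^{\GL(3,\Z)} .
\]
\end{prop}
\begin{proof}
The odd case follows from \eqref{eq:r3}. Let $V$ be even. By (V1) we have $\CC^3_V=\PP^3_V$. A decomposable cone has dimension at most $3+1$. Thus Theorem \ref{thm:vor} and \eqref{eq:PD} give
\[
 H_6(\G^3_V)\cong H_6(\PP^3_V)\cong H^0(\GL(3,\Z);V).
\]
The last formula follows by taking the Euler characteristic of \eqref{eq:r3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The invariants of the rotation group of the cube have the Hilbert series $(1+x^9)\ser{2,4,6}$. This is the series of $(V_h)_{\Aut(K_4)}$ for both parities of $n$.

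The complex $\mathcal T_3$ consists of three points. Its reduced homology is the two-dimensional irreducible representation of $S_4$, which is isomorphic to its sign twist. The group $S_4$ acts on the first homology of the banana by the reflection representation. The multiplicities of the two-dimensional representation in its symmetric powers have the series
\[
 (x^2+x^4)\ser{2,3,4}=(x^2+x^4+x^5+x^7)\ser{2,4,6}.
\]
The series of $\Lambda^3_{V_h}$ consists of the terms with $h\equiv n$ modulo $2$.

Finally, $V_h$ has no invariants under $\GL(3,\Z)$ unless $h=0$ and $n$ is even. For odd $n$, Proposition \ref{prop:three} now gives $b^3_6=\ser{2,4,6}$ and $b^3_5=(x^5+x^7-x^9)\ser{2,4,6}$. For even $n$ it gives $b^3_6=1+x^9\ser{2,4,6}$ and
\[
 b^3_5=(x^2+x^4-1)\ser{2,4,6}+1=(x^8+x^{10}-x^{12})\ser{2,4,6}.\qedhere
\]
\end{proof}

\section{Hairy graph homology in the loop order $r=4$}\label{sec:four}

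Write $c(\Gamma)=(\Or(\Gamma)\otimes V_h)_{\Aut(\Gamma)}$ and $H_k=H_k(\G^4_{V_h})$. By Theorem \ref{thm:tri}, these homology groups are those of a complex
\begin{equation}\label{eq:r4}
 0\to c(\Pi)\oplus c(K_{3,3})\to c(W_4)\to\Lambda^4_{V_h}\to0
\end{equation}
in degrees $9$, $8$ and $7$. The representation $V_h$ is even exactly when $h$ is even.

\subsection{The terms of the complex}
\begin{lemma}\label{lem:molien}
The dimensions of the spaces $c(\Gamma)$ have the following generating series in $h$:
\[
\begin{array}{l|l|l}
 & n\text{ odd} & n\text{ even}\\ \hline
 K_{3,3},\ \text{all }h & (x^2+x^6+x^9+x^{11})\ser{2,4,6,6} & (x^3+x^5+x^8+x^{12})\ser{2,4,6,6}\\
 \Pi,\ h\text{ odd} & (x^5+x^7)\ser{2,2,2,6} & (x+x^3)\ser{2,2,2,6}\\
 W_4,\ h\text{ odd} & x^3\ser{2,2,2,2} & x\ser{2,2,2,2}
\end{array}
\]
\end{lemma}
\begin{proof}
We use Molien's formula. Twisting by $\Det$ replaces a Molien series $M(x)$ in four variables by $x^{-4}M(1/x)$. This exchanges the two columns, so we may assume that $n$ is odd. Put $\chi=\Or\otimes\Det$.

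For $K_{3,3}$ the symmetry group is $(S_3\times S_3)\rtimes S_2$. The first homology is the tensor product of the two reflection representations. The generator of $S_2$ reverses all edges, so it acts as \emph{minus} the exchange of the factors. The character $\chi$ is $\sgn\otimes\sgn$ on $S_3\times S_3$, and $+1$ on this generator. The series is therefore
\begin{multline*}
 \frac1{72}\Bigl(\frac1{(1-x)^4}+\frac{9-6}{(1-x^2)^2}+\frac4{(1+x+x^2)^2}+\frac4{(1-x)(1-x^3)}-\frac{12}{1+x^2+x^4}\\
 +\frac6{(1+x)^2(1-x^2)}-\frac{18}{1-x^4}+\frac{12}{(1-x+x^2)(1-x^2)}\Bigr),
\end{multline*}
where the second line comes from the non-trivial coset. This simplifies to the stated expression.

The first homology of the prism is spanned by its five faces, whose sum is zero. An element $g\in S_2\times S_3$ acts as $\sgn(g)$ times the permutation of the faces. Both $\Or$ and $\Det$ equal $\sgn$, so $\chi$ is trivial. For odd $h$ we thus count polynomials that are antisymmetric under $S_2\times S_3$. Their series is the odd part of $x^4\ser{1,2,2,3}$, as stated.

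The first homology of $W_4$ has the four triangles as a basis. A rotation permutes them. A reflection acts as minus the corresponding permutation. The character $\Or$ is $+1$ on rotations and $-1$ on reflections, and $\Det$ is the sign of the permutation. The series is
\[
 \frac18\Bigl(\frac1{(1-x)^4}-\frac2{1-x^4}+\frac{1-2}{(1-x^2)^2}+\frac2{(1+x)^3(1-x)}\Bigr),
\]
whose odd part is $x^3\ser{2,2,2,2}$.
\end{proof}

For even $h$ the prism and the wheel almost cancel against $\Lambda^4_{V_h}$ in the Euler characteristic. Put $U=V_h\otimes\Det$, and let $S_5$ act through the reflection representation.

\begin{lemma}\label{lem:petersen}
For even $h$ one has $\dim c(\Pi)-\dim c(W_4)+\dim\Lambda^4_{V_h}=\dim U_{S_5}$.
\end{lemma}
\begin{proof}
Let $X$ be the Petersen graph. Its vertices are the edges of $K_5$, and two of them are adjacent if they are disjoint. The stabilizer of the cone $A_4$ acts on its orientation by $\Det$. By (V2) and \eqref{eq:stab}, we therefore have
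\[
 c(\Pi)\cong(C_0(X)\otimes U)_{S_5},\qquad c(W_4)\cong(C_1(X)\otimes U)_{S_5},
\]
where $C_\bullet(X)$ is the cellular chain complex.

The complex $\mathcal T_4$ is also the Petersen graph. The group $S_5$ of the banana acts on $H_1$ by the reflection representation, with $\Det=\sgn$. So $\Lambda^4_{V_h}$ has the same dimension as $(H_1(X)\otimes U)_{S_5}$. The lemma follows from the exact sequence
\[
 0\to H_1(X)\to C_1(X)\to C_0(X)\to\Q\to0.\qedhere
\]
\end{proof}

\subsection{Even $h$}
\begin{prop}\label{prop:even}
Let $h>0$ be even. Then
\[
 H_9\cong U_{S_5}\oplus U_{W(F_4)},\qquad H_8=0,\qquad \dim H_7=\dim c(K_{3,3})-\dim U_{W(F_4)}.
\]
\end{prop}
\begin{proof}
We omit the indices on $\PP$, $\CC$ and $\DD$. By \eqref{eq:PD} and (V3), the groups $H_k(\PP)$ vanish for $k=8,9,10$. By (V2), the quotient $\PP/\CC$ is $U_{S_5}\oplus U_{W(F_4)}$, concentrated in degree $10$. Hence
\[
 H_9(\CC)\cong U_{S_5}\oplus U_{W(F_4)},\qquad H_8(\CC)=0.
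\]
Decomposable cones have dimension at most $7$. By Theorem \ref{thm:vor} we get $H_9\cong H_9(\CC)$, and
\begin{equation}\label{eq:H8}
 H_8\cong\ker\bigl(H_7(\DD)\to H_7(\CC)\bigr).
\end{equation}

Let $e_1,\dots,e_4$ be the basis of $\Z^4$. Up to equivalence, the only decomposable cone of dimension $7$ is the sum $\tau$ of a cone $\sigma(K_4)$ in the first three coordinates and the square of the fourth coordinate. The facets of $\tau$ that contain a positive definite form come from the facets of $\sigma(K_4)$. They are sums of an indecomposable cone of rank three and a ray, so they determine the splitting $\Z^3\oplus\Z$. By (V1) and \eqref{eq:PD} in rank three, it follows that
\[
 H_7(\DD)\cong V_h^{\GL(3,\Z)\times\GL(1,\Z)}.
\]
The only invariants of $\SL(3,\Z)$ in $S^hH_1$ are the multiples of $e_4^h$. So $H_7(\DD)$ vanishes for odd $n$. For even $n$ it is spanned by $\tau\otimes e_4^h$.

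Let $n$ be even. We construct a cocycle on $\CC$ that does not vanish on this class.\footnote{It is a version with coefficients of a product in the Hopf algebra of \cite{BCGP}, one factor being the class of $K_4$.} The space of quadratic forms on a three-dimensional real vector space has a canonical orientation. For linear forms $\mu_1,\dots,\mu_6$ on such a space, let $\alpha(\mu_1,\dots,\mu_6)\in\{0,\pm1\}$ be the sign of the determinant of their squares. We regard $f\in S^hH_1$ as a polynomial function of a linear form. For a cographic cone with ordered forms $\ell_1,\dots,\ell_7$, put
\[
 \Omega(\ell_1,\dots,\ell_7;f)=\sum_i(-1)^if(\ell_i)\;\alpha\bigl(\ell_1,\dots,\widehat{\ell_i},\dots,\ell_7\big|_{\ker\ell_i}\bigr).
\]
Since $h$ is even, this does not depend on the signs of the forms. It is alternating and $\GL(4,\Z)$-invariant. It vanishes if the forms do not span.

Consider a cographic cone $\sigma(\Gamma)$ with eight forms, and fix $i$. The restrictions of the other seven forms to $\ker\ell_i$ are non-zero. They are the forms of the three-loop graph obtained by deleting the $i$-th edge of $\Gamma$. A cographic cone of rank three has at most six rays, so two of these restrictions agree up to sign. In the value of $\Omega$ on the boundary of $\sigma(\Gamma)$, consider the terms containing $f(\ell_i)$. Only the two that omit one of these two forms can be non-zero, and they cancel. So $\Omega$ is a cocycle.

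On $\tau\otimes e_4^h$ only the fourth coordinate contributes, and the value is $\pm1$. By \eqref{eq:H8} we conclude that $H_8=0$ for both parities of $n$.

Finally, the Euler characteristic of \eqref{eq:r4} and Lemma \ref{lem:petersen} give
\[
 \dim H_7+\dim H_9=\dim c(K_{3,3})+\dim U_{S_5}.
\]
This is the last formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}
\emph{The case $h=0$.} The only non-zero term of \eqref{eq:r4} is $c(\Pi)=\Q$ for odd $n$, and there is none for even $n$. For the three graphs this follows from the characters given in the proof of Lemma \ref{lem:molien}. For $\Lambda^4_{V_0}$ it holds because the first homology of the Petersen graph is the irreducible six-dimensional representation of $S_5$.

\emph{Even $h>0$.} The reflection groups $S_5$ and $W(F_4)$ have the degrees $2,3,4,5$ and $2,6,8,12$. They contain $10$ and $24$ reflections, respectively. The even part of $\ser{2,3,4,5}$ is $(1+x^8)\ser{2,4,6,10}$. For odd $n$ we have $U=S^hH_1$, so the series of $U_{S_5}$ and $U_{W(F_4)}$ in even degrees are
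\[
 (1+x^8)\ser{2,4,6,10}\qquad\text{and}\qquad\ser{2,6,8,12}.
\]
For even $n$ we count anti-invariants instead, which multiplies these series by $x^{10}$ and $x^{24}$. Proposition \ref{prop:even} and Lemma \ref{lem:molien} now give the even parts of all six series. The constants $\mp1$ for odd $n$ correct the value at $h=0$.

\emph{Odd $h$.} Here $\Lambda^4_{V_h}=0$. Hence $H_7=0$, and
\[
 \dim H_8-\dim H_9=\dim c(W_4)-\dim c(\Pi)-\dim c(K_{3,3}).
\]
By Lemma \ref{lem:molien}, the series of the right-hand side is
\begin{align*}
 x^3\ser{2,2,2,6}-x^9\ser{2,2,6,6}&=(x^3+x^5+x^7-x^9)\ser{2,2,6,6}&&\text{for odd $n$},\\
 x^5\ser{2,2,2,6}-x^3\ser{2,2,6,6}&=(x^5+x^7+x^9-x^3)\ser{2,2,6,6}&&\text{for even $n$}.
\end{align*}
For even $n$ we let $\varepsilon$ be the odd part of $b^4_9$. For odd $n$, the space $H_9$ is dual to the space of connected Jacobi diagrams with four loops and $h$ legs, modulo the AS and IHX relations; this is \eqref{eq:TW} with $j=0$. Kuperberg \cite{Kup} proved that this space is zero when $h$ is odd. \hfill\qed

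\section{Application: Vassiliev invariants and long embeddings}\label{sec:appl}

Connected Jacobi diagrams with $r$ loops and $h$ legs are dual to primitive Vassiliev invariants of order $r+h-1$. The top degree of Theorem \ref{thm:four} therefore gives the following.

\begin{cor}
For even $h\geq2$, the number of linearly independent primitive Vassiliev invariants with four loops and $h$ legs equals the number of partitions of $h$ into parts $2,3,4,5$, plus the number of partitions of $h$ into parts $2,6,8,12$.
\end{cor}

By \eqref{eq:TW} and \cite{FTW}, Theorems \ref{thm:three} and \ref{thm:four} also give the ranks of the three-loop and four-loop parts of the rational homotopy groups of the spaces of long embeddings modulo immersions, for odd $m$ and $n$ with $n-m\geq4$.

\subsection{Comparison with computer data}
For odd $n$ the first coefficients in loop order four are as follows.
\[
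\begin{array}{c|ccccccccccccc}
 h&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
 b^4_9&1&0&2&0&3&0&5&0&8&0&10&0&15\\
 b^4_8&0&0&0&1&0&3&0&6&0&10&0&16&0\\
 b^4_7&0&0&0&0&0&0&1&0&2&0&4&0&6
\end{array}
\]
Through \eqref{eq:TW} they reproduce every entry displayed in the four-loop column of the partial table for $m=n=3$ in \cite[Figure 1]{TW}. For instance, the entries $6_6$, $4_7$ and $1_8$, with five, six and seven hairs, arise as $3+3$, $1+3$ and $1$.

For even $n$, the coefficients of $b^4_7$ for $h=8,10,\dots,30$ are
\[
 1,\ 1,\ 3,\ 5,\ 7,\ 11,\ 16,\ 20,\ 27,\ 35,\ 43,\ 54 .
\]
These agree with the Broadhurst--Kreimer numbers in depth four and weight $h+4$, as tabulated in \cite{NW}. We record this only as a check.

\begin{rem}\label{rem:odd}
In odd codimension, the first page of the spectral sequence of \cite{TW} has coefficients in representations $B^h_r$ of $\Out(F_r)$ and their twists by $\Det$. These do not in general factor through $\GL(r,\Z)$. Theorem \ref{thm:tri} applies to them. The differential of the spectral sequence changes the number of edges by two. So for $r=3$ the complex \eqref{eq:r3} recovers the degeneration found in \cite{BCGY}. For $r=4$, the complex \eqref{eq:r4} with these coefficients shows that the conjecture of \cite{TW} concerns a single map for each $h$, between the degrees $7$ and $9$. We do not know whether this map vanishes.
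\end{rem}

\begin{thebibliography}{99}
\bibitem{AT} G. Arone and V. Turchin, \emph{Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots}, Ann. Inst. Fourier 65 (2015), 1--62.
\bibitem{BCGY} C. Bibby, M. Chan, N. Gadish and C. H. Yun, \emph{A Serre spectral sequence for the moduli space of tropical curves}, arXiv:2307.01960.
\bibitem{BBC} M. Brandt, J. Bruce, M. Chan, M. Melo, G. Moreland and C. Wolfe, \emph{On the top-weight rational cohomology of $\mathcal A_g$}, Geom. Topol. 28 (2024).
\bibitem{BCGP} F. Brown, M. Chan, S. Galatius and S. Payne, \emph{Hopf algebras in the cohomology of $\mathcal A_g$, $\GL_n(\Z)$, and $\SL_n(\Z)$}, arXiv:2405.11528.
\bibitem{BW} S. Brun and T. Willwacher, \emph{Graph homology computations}, arXiv:2307.12668.
\bibitem{CCTW} J. Conant, J. Costello, V. Turchin and P. Weed, \emph{Two-loop part of the rational homotopy of spaces of long embeddings}, arXiv:1310.0937.
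\bibitem{CGV} J. Conant, F. Gerlits and K. Vogtmann, \emph{Cut vertices in commutative graphs}, Q. J. Math. 56 (2005).
\bibitem{CE} W. H. Cunningham and J. Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980).
\bibitem{EGS} P. Elbaz-Vincent, H. Gangl and C. Soul\'e, \emph{Perfect forms, K-theory and the cohomology of modular groups}, Adv. Math. 245 (2013).
\bibitem{FTW} B. Fresse, V. Turchin and T. Willwacher, \emph{The rational homotopy of mapping spaces of $E_n$ operads}, arXiv:1703.06123.
\bibitem{Gon} A. B. Goncharov, \emph{Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. 5 (1998); \emph{Multiple $\zeta$-values, Galois groups, and geometry of modular varieties}, European Congress of Mathematics (Barcelona, 2000).
\bibitem{KWZ} A. Khoroshkin, T. Willwacher and M. \v{Z}ivkovi\'c, \emph{Differentials on graph complexes II: hairy graphs}, Lett. Math. Phys. 107 (2017), 1781--1797.
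\bibitem{Kup} G. Kuperberg, \emph{Odd Vassiliev invariants vanish at four loops}, arXiv:2608.11334.
\bibitem{LS} R. Lee and R. H. Szczarba, \emph{On the torsion in $K_4(\Z)$ and $K_5(\Z)$}, Duke Math. J. 45 (1978).
\bibitem{LiSun} J.-S. Li and B. Sun, \emph{Low degree cohomologies of congruence groups}, Sci. China Math. 62 (2019).
\bibitem{MV} M. Melo and F. Viviani, \emph{Comparing perfect and 2nd Voronoi decompositions: the matroidal locus}, Math. Ann. 354 (2012).
\bibitem{MO} D. Moskovich and T. Ohtsuki, \emph{Vanishing of 3-loop Jacobi diagrams of odd degree}, J. Combin. Theory Ser. A 114 (2007).
\bibitem{NW} F. Naef and T. Willwacher, \emph{Numerical computation of linearized KV and the Deligne--Drinfeld and Broadhurst--Kreimer conjectures}, arXiv:2508.08081.
\bibitem{Ox} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.
\bibitem{PW} P. Patzt and T. Willwacher, \emph{The graph complex and the homology of the general linear groups revisited}, arXiv:2610.12263.
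\bibitem{RW} A. Robinson and S. Whitehouse, \emph{The tree representation of $\Sigma_{n+1}$}, J. Pure Appl. Algebra 111 (1996).
\bibitem{TW} V. Turchin and T. Willwacher, \emph{Commutative hairy graphs and representations of $\Out(F_r)$}, J. Topol. 10 (2017); arXiv:1603.08855.
\bibitem{Wtri} T. Willwacher, \emph{The triconnected Kontsevich graph complex}, preprint, 2025.
\end{thebibliography}

\end{document}
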